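# Current in a three-dimensional periodic tube with strong unbiased forces: exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current of a Brownian particle rocked along a smooth periodic tube is determined in the limit of strong force or low temperature. The calculation starts from the full dynamics with reflecting walls and makes no Fick–Jacobs approximation. With $f=FL/k_BT$, it is proved that the mobility approaches its free value as $f^{-5/4}$. The mobilities in the two directions differ by a term of order $f^{-1-m/2}$, where $2m+1$ is the order of the first nonzero odd derivative of the radius at the bottleneck. Both coefficients are obtained. For a generic tube the current does not saturate at large amplitude. It decays as $T^{3/2}F^{-1/2}$, with a prefactor containing $\zeta(1/2)$, at every fixed driving period. Under slow driving, any temporal asymmetry of the force fixes the direction of the current at low temperature. In slender tubes, opposite signs of the spatial and temporal asymmetries are sufficient for current reversal.

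PACS numbers: 05.60.Cd, 05.40.Jc, 02.50.Ey

Keywords: Entropic barrier, Brownian motors, Current, Ladder heights

## I. Introduction

Unbiased forces can drive directed Brownian motion when a spatial or temporal symmetry is broken [2]. In a pore or a tube the walls can break this symmetry. The usual description is the Fick–Jacobs equation, in which a varying cross section acts as an entropic barrier [3]. Ai and Liu [1] applied it to a slowly rocked asymmetric tube. They found that the shape and the waveform can each produce a current, and that the two together can reverse it. They also reported that the current saturates at large amplitude, and that opposite signs of the two asymmetries do not guarantee a reversal.

The Fick–Jacobs equation assumes equilibrium across the tube, and this fails at strong force. Burada and co-workers [4] showed by simulation that the particles then gather near the axis and that the mobility tends to its free value. They left the description of this regime as an open problem. Later expansions treat slowly varying channels [5,6] or weakly corrugated ones [7], with a geometric parameter as the small quantity. Strong-force limits have also been found for compartments with flat partitions, where trapping at the partitions dominates and rectification can be large [8]. To our knowledge, neither the rate at which a fixed smooth tube reaches the free mobility nor its rectified current in this limit has been determined.

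The present work obtains both, with error bounds. At strong force the particle touches the wall only near the bottlenecks, and its radial positions there form a reflected Gaussian random walk. We use the classical theory of this walk [9,10]. The new steps are the reduction of the tube problem to it, and a comparison of the tube with its mirror image that is precise enough to isolate the current.

## II. Current in a three-dimensional periodic tube

### A. Model

As in Ref. [1], the particle obeys

$$\eta\,\dot{\vec r}=F(t)\,\vec e_x+\sqrt{\eta k_BT}\,\vec\xi(t),\qquad \langle\xi_i(t)\xi_j(t')\rangle=2\delta_{ij}\delta(t-t'),\tag{1}$$

with normal reflection where its distance from the axis equals $\omega(x)$. There are $n=2$ transverse coordinates. The planar channel, $n=1$, is treated at the same time.

The force has period $\tau$. It equals $\lambda F_0$ for a fraction $(1-\varepsilon)/2$ of the period and $-F_0$ for the rest, where $\lambda=(1+\varepsilon)/(1-\varepsilon)$ and $|\varepsilon|<1$. Write the mean velocity under a constant force $F$ as $F\mu(f)/\eta$, with $f=FL/k_BT$. For slow driving, the mean velocity divided by $L$ is

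$$J=\frac{(1+\varepsilon)F_0}{2\eta L}\,\big[\mu(\lambda f_0)-\mu(-f_0)\big],\qquad f_0=\frac{F_0L}{k_BT}.\tag{2}$$

We assume that $\omega$ is smooth, positive and $L$-periodic. It takes its minimum at only one point per period, $x=0$, and $\omega''(0)>0$. No assumption of small slope or small radius is made. Let $m\ge1$ be an integer such that the odd derivatives of order below $2m+1$ vanish at $0$. The choice $m=1$ is always allowed. With lengths in units of $L$, put

$$r=\omega(0),\qquad \kappa=\omega''(0),\qquad \gamma=\omega^{(2m+1)}(0).$$

Reversing the force is equivalent to reflecting the tube. We therefore take $F>0$ and consider the two walls $r+g^\pm(x)$, where $g^\pm(x)=\omega(\pm x)-r$. The superscript is dropped when it plays no role.

Measure time in units of $\eta L/F$ and put $\sigma=(2/f)^{1/2}$. The axial coordinate $X$ and the radial coordinate $R>0$ satisfy [11]

$$dX=dt+\sigma\,dW+g'(X)\,dK,\qquad dR=\sigma\,d\beta+\frac{(n-1)\sigma^2}{2R}\,dt-dK.\tag{3}$$

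Here $W$ and $\beta$ are independent Brownian motions, and the radial push $K$ increases only at the wall. Define the delay $D$ and the weighted push $Q$ by

$$D_t=-\int_0^t g'(X)\,dK,\qquad Q_t=\int_0^t\Big[1+\frac{g(X)}r\Big]dK.$$

Equation (3) and Itô's formula give two exact identities:

$$X_t-X_0=t-D_t+\sigma W_t,\qquad R_t^2-R_0^2=n\sigma^2t-2rQ_t+2\sigma\!\int_0^tR\,d\beta.\tag{4}$$

Thus $Q$ grows at the known rate $n\sigma^2/2r$, and $D$ grows at the rate $1-\mu$. It remains to find the ratio of these rates.

Throughout, $\sigma$ is small and $\Lambda=(\ln\sigma)^2$. Constants $C,c>0$ may depend on the tube and on $m$. The symbol $\tilde O(s)$ means $O(\Lambda^Cs)$. A quantity or a probability is called *negligible* if it is $O(e^{-c\Lambda^2})$. We write $y_+=\max(y,0)$ and $y\wedge0=\min(y,0)$.

### B. Motion from cell to cell

**Lemma 1.** There is a constant $t_*$ such that the following holds for every starting point.

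(a) The time needed to advance by one period exceeds $t\ge t_*$ with probability at most $e^{-ct/\sigma^2}$. This time and the push accumulated during it have bounded second moments.

(b) If $R_0\le\rho$ and $\rho\ge r/2$, then $R\le\rho+\sigma\Lambda/2$ during any fixed bounded time, except on a negligible event.

*Proof.* Let $C_0=\max|g'|/2r$. The reflection can only increase $X-C_0R^2$. This process has drift $1-C_0n\sigma^2$, and its martingale part has variance rate $O(\sigma^2)$. The exponential martingale inequality gives the tail bound, since $R$ is bounded. The moment bound for $K\le Q$ then follows from Eq. (4). For (b), note that $dR\le\sigma\,d\beta+C\sigma^2dt$ while $R\ge r/2$. ∎

Let $z_j=(R-r)/\sigma$ at the first passage through the section $X=j-\tfrac12$. By rotational symmetry the $z_j$ form a Markov chain. For one step started from $z_0=z$, define

$$Pu(z)=\mathbb E\,u(z_1),\qquad d(z)=\sigma^{-3/2}\,\mathbb E D,\qquad q(z)=\sigma^{-1}\,\mathbb E Q.$$

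Lemma 1 has two consequences. First, $R\le r$ when the bottleneck is crossed, so $z_1>\Lambda$ is negligible for every $z$. Second, if $z<-\Lambda$, then outside a negligible event the wall is not touched and $z_1\le-\Lambda/2$.

### C. The limiting chain

Let $\xi$ denote a standard normal variable, and let $Gu(z)=\mathbb E\,u(z+\xi/\sqrt2)$. In the limit, a step will consist of free diffusion for half a period, the replacement $y\mapsto y\wedge0$ at the bottleneck, and free diffusion again. We therefore put

$$P_0u=G\big[(Gu)(y\wedge0)\big],\qquad q_0=G[y_+].$$

Let $H$ be the first positive value of a random walk with standard normal steps started at $0$, and define the pure numbers

$$M_p=\mathbb E H^p/\,\mathbb EH.$$

It is known [10] that $\mathbb EH=1/\sqrt2$ and $M_2=|\zeta(\tfrac12)|\sqrt{2/\pi}\approx1.165$. The Jensen and Cauchy–Schwarz inequalities give $0.84<M_{3/2}<1.08$.

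Let $U$ be the renewal measure of $H$, including its unit atom at $0$. We use three standard facts (Ref. [9], Secs. VII.2 and VIII.3).

- The Wiener–Hopf factorization is $\delta_0-\mathcal L_\xi=(\delta_0-\mathcal L_{-H})*(\delta_0-\mathcal L_H)$, where $\mathcal L$ denotes a law.
- On $y>0$ one has $\mathcal L_H(dy)=\int U(dt)\,\mathbb P(\xi-t\in dy)$. In particular, $H$ has a bounded density with a Gaussian tail.
- By Stone's renewal theorem, $U$ therefore has density $1/\mathbb EH+O(e^{-2\nu t})$ on $t>0$, for some $\nu>0$.

Put $w(z)=e^{\nu z}$ for $z\le0$ and $w(z)=(1+z)^{m+1}$ for $z\ge0$. Let $\mathcal B$ be the space of measurable functions with $\|u\|=\sup|u|/w<\infty$. The maps $u\mapsto Gu$ and $u\mapsto(Gu)'$ are bounded on $\mathcal B$.

**Lemma 2.** There are a bounded operator $S$ and a bounded linear functional $\ell$ on $\mathcal B$ such that

$$u=(I-P_0)Su+\ell(u)\,q_0,\qquad \ell\big(G[y_+^p]\big)=M_p\quad(1\le p\le m+1).\tag{5}$$

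*Proof.* Set $\ell(u)=\int(Gu)(-t)\,U(dt)/\mathbb EH$. The second fact gives the stated values, including $\ell(q_0)=1$. After subtracting $\ell(u)q_0$ from $u$, we may assume $\ell(u)=0$.

For $v\ge0$ define

$$\psi(v)=(Gu)(-v),\qquad \psi_1(v)=\int\psi'(v+t)\,U(dt),\qquad \varphi(v)=\int_{[0,v]}\psi_1(v-t)\,U(dt),$$

and put $\varphi=0$ for $v<0$. The factorization gives $\varphi(v)-\mathbb E\varphi(v+\xi)=\psi'(v)$ for $v\ge0$.

We have $|\psi_1(v)|\le C\|u\|e^{-\nu v}$, and $\int_0^\infty\psi_1=-\ell(u)\,\mathbb EH=0$. The third fact then gives $|\varphi(v)|\le C\|u\|e^{-\nu v}$.

Let $\Gamma(y)=-\int_{-y}^\infty\varphi$, so that $\Gamma(y)=\Gamma(y\wedge0)$. Integrating the equation for $\varphi$ from infinity gives $\Gamma=Gu+G^2\Gamma$ on $y\le0$. Hence $Su=u+G\Gamma$ satisfies $P_0Su=G\Gamma$, which is Eq. (5). ∎

### D. Passage through one bottleneck

Define

$$d_0=\tfrac23\sqrt{2\kappa}\;G[y_+^{3/2}],\qquad d_1=\frac{8m\gamma}{(2m+2)!}\Big(\frac2\kappa\Big)^mG[y_+^{m+1}].$$

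**Lemma 3.** Uniformly for $|z|\le\Lambda$ and $\|u\|\le1$,

$$d^\pm-d_0,\quad q^\pm-q_0,\quad (P^\pm-P_0)u\;=\;\tilde O(\sigma^{1/4})\,w(z),\tag{6}$$

$$d^+-d^-+\sigma^{m-1/2}d_1,\quad q^+-q^-,\quad (P^+-P^-)u\;=\;\tilde O(\sigma^{m-1/4})\,w(z).\tag{7}$$

*Proof.* Start the clock at $t=-\frac12$, with $X=-\frac12$, $R=r+\sigma z$ and $W=\beta=0$. Drive both tubes with the same $W$ and $\beta$ until one of the radii reaches $r/2$. Put $V=K^+-K^-$ and

$$N_{i,t}=\int_{-1/2}^tV\,(g^-)^{(i)}(X^-)\,dW,\qquad i=1,2.$$

Let $\mathcal G$ be the event on which the following bounds hold for $s,t\in[-\frac12,\frac14]$:

$$|W_t-W_s|,\ |\beta_t-\beta_s|\le\Lambda\big(|t-s|+\sigma^{4m+4}\big)^{1/2},$$

$$|N_{i,t}|\le\Lambda\big(\langle N_i\rangle_t+\sigma^{4m+4}\big)^{1/2}\quad\text{whenever }\langle N_i\rangle_t\le1 .$$

Here $\langle N_i\rangle$ is the quadratic variation. The complement of $\mathcal G$ is negligible. This follows from a Gaussian union bound on a grid of mesh $\sigma^{4m+4}$, after writing each $N_i$ as a time-changed Brownian motion. Steps 1 and 2 take place on $\mathcal G$.

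*Step 1: one tube.* Put $Z=R-r+K$ and $\Phi=Z-g(X)$. Skorokhod's formula reads

$$K_t=\big(\max_{s\le t}\Phi_s\big)_+ .$$

As long as $R>r/2$, we have $Z_t=\sigma(z+\beta_t)+O(\sigma^2)$. Since $g\ge0$, it follows that $Z$, $K$ and $R-r$ are all $\tilde O(\sigma)$. So $R$ never reaches $r/2$, and $X_t=t+\tilde O(\sigma)$.

Contact requires $g(X)=R-r$, and hence $X=\tilde O(\sigma^{1/2})$. Thus $K$ grows only in a deterministic window $[-t_0,t_0]$, where $t_0=\Lambda^C\sigma^{1/2}$ with $C$ large. Put $y=z+\beta_0$. In this window,

$$\Phi_t=\sigma y-\tfrac12\kappa t^2+\tilde O(\sigma^{5/4}),\qquad K_t=\big[\sigma y-\tfrac12\kappa(t\wedge0)^2\big]_++\tilde O(\sigma^{5/4}).\tag{8}$$

Let $t_c=(2\sigma y_+/\kappa)^{1/2}$, which is less than $t_0$. For any smooth $\phi$, integration by parts gives

$$\int\phi(t)\,dK_t=-\kappa\int_{-t_c}^0t\,\phi(t)\,dt+\tilde O(\sigma^{5/4})\big(\sup|\phi|+t_0\sup|\phi'|\big),\tag{9}$$

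with suprema taken over the window. Since $g'(X_t)=\kappa t+\tilde O(\sigma)$ there, we obtain

$$D=\tfrac23\sqrt{2\kappa}\,(\sigma y_+)^{3/2}+\tilde O(\sigma^{7/4}),\qquad Q=\sigma y_++\tilde O(\sigma^{5/4}).\tag{10}$$

*Step 2: the tube and its mirror image.* The two walls differ by

$$\delta(x)=g^+(x)-g^-(x)=\frac{2\gamma\,x^{2m+1}}{(2m+1)!}+O(x^{2m+3}).$$

The two paths coincide before $-t_0$. Let $V_*$ and $X_*$ be the suprema of $|V|$ and $|X^+-X^-|$. The radial drift has Lipschitz constant $O(\sigma^2)$, so $Z^+-Z^-=O(\sigma^2V_*)$. In the window this gives

$$\Phi^+_t-\Phi^-_t=-\delta(t)+\tilde O\big(\sigma^{m+1}+\sigma^{1/2}X_*+\sigma^2V_*\big).\tag{11}$$

Next write

$$D^+_t-D^-_t=-\int\big[(g^+)'(X^+)-(g^-)'(X^-)\big]dK^+-\int(g^-)'(X^-)\,dV.$$

Integrate the last term by parts, using Itô's formula and Eq. (3). Its martingale part is $\sigma N_2=\tilde O(\sigma V_*+\sigma^{2m+3})$. Since $(g^-)''(X^-)=\kappa+\tilde O(\sigma^{1/2})$, we find

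$$D^+_t-D^-_t=-\int_{-t_0}^t\delta'(s)\,dK^+_s-(g^-)'(X_t^-)V_t+\kappa\int_{-t_0}^tV_s\,ds+\tilde O\big(\sigma^{m+3/2}+\sigma X_*+\sigma V_*\big).\tag{12}$$

Skorokhod's formula and Eq. (11) give $V_*=\tilde O(\sigma^{m+1/2}+\sigma^{1/2}X_*)$. Because $X^+-X^-=D^--D^+$, Eq. (12) gives $X_*=\tilde O(\sigma^{m+1}+\sigma^{1/2}V_*)$. Together these imply

$$V_*=\tilde O(\sigma^{m+1/2}),\qquad X_*=\tilde O(\sigma^{m+1}).\tag{13}$$

We now determine $V$ more precisely. By Eq. (8), a maximizer $s$ of $\Phi^\pm$ on $[-t_0,t]$ satisfies $s^2-(t\wedge0)^2=\tilde O(\sigma^{5/4})$. Since $|\delta'(x)|\le Ct_0^{2m-1}|x|$ in the window, it follows that $\delta(s)=\delta(t\wedge0)+\tilde O(\sigma^{m+3/4})$. The difference of two maxima lies between the differences of the functions at the two maximizers. Equations (11) and (13) therefore give

$$\max_{[-t_0,t]}\Phi^+-\max_{[-t_0,t]}\Phi^-=-\delta(t\wedge0)+\tilde O(\sigma^{m+3/4}).$$

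Taking positive parts multiplies this difference by a factor in $[0,1]$. For $t<0$ the factor is the indicator of $t>-t_c$, except on a set where $\sigma y-\kappa t^2/2=\tilde O(\sigma^{5/4})$. On that set $\int|t|\,dt=\tilde O(\sigma^{5/4})$, and hence $\int|\delta|\,dt=\tilde O(\sigma^{m+5/4})$. Consequently,

$$V_{t_0}=\tilde O(\sigma^{m+3/4}),\qquad \int_{-t_0}^{t_0}V\,dt=-\int_{-t_c}^0\delta\,dt+\tilde O(\sigma^{m+5/4}).\tag{14}$$

Inserting Eqs. (9), (13) and (14) in Eq. (12) yields

$$\begin{aligned}D^+-D^-&=\kappa\int_{-t_c}^0(t\delta'-\delta)\,dt+\tilde O(\sigma^{m+5/4})\\&=-\frac{8m\gamma}{(2m+2)!}\Big(\frac2\kappa\Big)^m(\sigma y_+)^{m+1}+\tilde O(\sigma^{m+5/4}).\end{aligned}\tag{15}$$

The same splitting applied to $\int g(X)\,dK$, with $N_1$ in place of $N_2$, shows that its two values differ by $\tilde O(\sigma^{m+3/2})$. Thus

$$Q^+-Q^-=V_{t_0}+\tilde O(\sigma^{m+3/2})=\tilde O(\sigma^{m+3/4}).\tag{16}$$

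*Step 3: averages and exit.* After $t=\frac14$, wall contact before the section $X=\frac12$ is negligible. Negligible events contribute negligibly to all our averages, by Lemma 1 and the Cauchy–Schwarz inequality. Such contributions are smaller than any power of $\sigma$ times $w(-\Lambda)$.

On $\mathcal G$, the errors in Eqs. (10), (15) and (16) vanish unless $z+\max\beta\ge-1$. This event has probability at most $Cw(z)$. Since $y$ is normal with mean $z$ and variance $\frac12$, the claims for $d$ and $q$ follow.

For $P$, use the Markov property at $t=\frac14$. On $\mathcal G$, at that time,

$$X=\tfrac14+\tilde O(\sigma),\qquad R=r+\sigma\hat z+\tilde O(\sigma^{5/4}),\qquad \hat z=y\wedge0+\beta_{1/4}-\beta_0 .$$

By Eqs. (13) and (14), the positions in the two tubes differ by $\tilde O(\sigma^{m+3/4})$.

The remaining flight is free, up to a negligible event. With $l=\frac12-X_{1/4}$, its duration $\theta$ has density

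$$l\,(2\pi\sigma^2\theta^3)^{-1/2}\exp\big[-(l-\theta)^2/2\sigma^2\theta\big].$$

Given $\theta$, the transverse displacement is Gaussian with variance $\sigma^2\theta$ in each direction. Outside a negligible event, $\theta-\frac14$ and this displacement are $\tilde O(\sigma)$. On that range two estimates hold.

1. Given $\theta$, the density of $z_1$ equals the normal density of mean $\hat z$ and variance $\frac14$, times $1+\tilde O(\sigma^{1/4})$. For $n=2$ this uses the Rice density of the radius and the Bessel asymptotics $I_0(s)=e^s(2\pi s)^{-1/2}[1+O(1/s)]$.
2. The logarithm of the joint density of $\theta$ and the exit point has gradient $\tilde O(1/\sigma)$ with respect to the starting point. The joint densities in the two tubes therefore have ratio $1+\tilde O(\sigma^{m-1/4})$.

Finally, $\mathbb E\,u(\hat z+\xi/2)=P_0u(z)$ and $\mathbb E\,w(\hat z+\xi/2)\le Cw(z)$. The two estimates thus give the claims for $P$ in Eqs. (6) and (7). ∎

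### E. Mobility

Let $\mathbf 1_\Lambda$ be the indicator of $|z|\le\Lambda$, and define on $\mathcal B$

$$\mathcal N^\pm u=\mathbf 1_\Lambda\big[(P^\pm-P_0)Su-\ell(u)(q^\pm-q_0)\big].$$

By Lemma 3, $\|\mathcal N^\pm\|=\tilde O(\sigma^{1/4})$ and $\|\mathcal N^+-\mathcal N^-\|=\tilde O(\sigma^{m-1/4})$. We can therefore set

$$u^\pm=(I-\mathcal N^\pm)^{-1}\big[d_0+\mathbf 1_\Lambda(d^\pm-d_0)\big],\qquad \Psi^\pm=Su^\pm,\qquad \alpha^\pm=\ell(u^\pm).$$

Lemma 2 gives the exact relation

$$d^\pm=\alpha^\pm q^\pm+\Psi^\pm-P^\pm\Psi^\pm\qquad(|z|\le\Lambda).\tag{17}$$

Subtracting the equations for $u^+$ and $u^-$ gives

$$(I-\mathcal N^+)(u^+-u^-)=\mathbf 1_\Lambda(d^+-d^-)+(\mathcal N^+-\mathcal N^-)u^-.$$

The functions $d_0$ and $d_1$ have Gaussian tails on the left. Also, $\ell$ is insensitive to the range $z>\Lambda$ up to a negligible error. Hence

$$\alpha^\pm=\ell(d_0)+\tilde O(\sigma^{1/4}),\qquad \alpha^+-\alpha^-=-\sigma^{m-1/2}\ell(d_1)+\tilde O(\sigma^{m-1/4}).\tag{18}$$

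For $z<-\Lambda$, every term of Eq. (17) is $O(e^{-c\Lambda})$, by Sec. II B. Values $z>\Lambda$ occur with negligible probability after the first step. Now sum Eq. (17) along the chain for $N$ cells. The $\Psi$ terms telescope, and

$$\mathbb ED=\sigma^{1/2}\alpha\,\mathbb EQ+N\,O(e^{-c\Lambda})+O(\sigma^{-C}).$$

Let $t_N$ be the time taken. Lemma 1 justifies optional stopping in Eq. (4), which gives $N=\mathbb Et_N-\mathbb ED$ and $2r\,\mathbb EQ=n\sigma^2\,\mathbb Et_N+O(1)$. It also makes $t_N/N$ uniformly integrable, so $N/\mathbb Et_N\to\mu$. Therefore

$$1-\mu(\pm f)=\frac{n\,\sigma^{5/2}}{2r}\,\alpha^\pm+O(e^{-c\Lambda}).\tag{19}$$

The last term is smaller than any power of $\sigma$. Equations (5), (18) and (19) prove the main result.

**Theorem 1.** As $f\to+\infty$,

$$1-\mu(\pm f)=A\,f^{-5/4}\big[1+\tilde O(f^{-1/8})\big],\qquad A=\frac{2^{7/4}\,n\sqrt\kappa}{3r}\,M_{3/2},\tag{20}$$

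$$\mu(f)-\mu(-f)=\frac{4mn\,M_{m+1}}{(2m+2)!}\,\frac\gamma r\Big(\frac2\kappa\Big)^m\Big(\frac2f\Big)^{1+m/2}+\tilde O\big(f^{-9/8-m/2}\big).\tag{21}$$

## III. Results and discussions

### A. Asymmetry of the shape

Take $\varepsilon=0$, $n=2$ and $\omega'''(0)\ne0$, and let $r_b$ be the bottleneck radius. In physical units, Eqs. (2) and (21) give

$$\boxed{\;J=\frac{4|\zeta(\frac12)|}{3\sqrt\pi}\;\frac{\omega'''(0)}{r_b\,\omega''(0)}\;\frac{(k_BT)^{3/2}}{\eta\sqrt{F_0L}}\;\Big[1+\tilde O\big(f_0^{-1/8}\big)\Big].\;}\tag{22}$$

The numerical prefactor is about $1.099$. The current flows in the direction in which the particle meets the gentler side of the neck. The wall away from the neck has no influence at this order.

If $\omega'''(0)=0$, the first nonzero odd derivative decides the sign, and $J\propto T^{1+m/2}F_0^{-m/2}$. An analytic profile with no nonzero odd derivative is symmetric. Thus every analytic asymmetric tube of our class carries a nonzero current at all sufficiently large $f_0$.

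The profile of Ref. [1] is

$$\omega=b+a\Big[\sin\frac{2\pi x}L+\frac\Delta4\sin\frac{4\pi x}L\Big].\tag{23}$$

For $0<|\Delta|<2$ it has one maximum and one minimum per period, and we shift the origin to the minimum. The cosine of the phase there is $c_\Delta=\Delta/(1+\sqrt{1+2\Delta^2})$, and

$$r_b=b-a\sqrt{1-c_\Delta^2}\,\Big(1+\frac{\Delta c_\Delta}2\Big),\qquad \frac{\omega'''}{\omega''}=\frac{6\pi c_\Delta}{L\sqrt{(1-c_\Delta^2)(1+2\Delta^2)}}.$$

So $J$ has the sign of $\Delta$, in agreement with Ref. [1].

The dependence on amplitude is different. Let $h\propto\omega^n$ be the cross section, let $D_0/k(x)$ be the effective diffusion coefficient of Ref. [1], and let a bar denote a period average. Laplace's method applied to the Fick–Jacobs current gives

$$1/\mu_{\rm FJ}=\bar k+f^{-1}\,\overline{h\,(k/h)'}+O(f^{-2}).$$

The $1/f$ term causes the reported saturation. With $k=1$ this term vanishes and the predicted current is $O(F_0^{-2})$. Neither version gives the true decay $F_0^{-1/2}$.

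### B. Asymmetry of the force

For $\varepsilon\ne0$, Eqs. (2) and (20) give

$$J=\frac{(1+\varepsilon)F_0}{2\eta L}\,A\,\big(1-\lambda^{-5/4}\big)\,f_0^{-5/4}\,\Big[1+\tilde O\big(f_0^{-1/8}\big)\Big].\tag{24}$$

This is larger than the contribution of the shape by a factor of order $f_0^{1/4}$ or more. At low enough temperature, $J$ therefore has the sign of $\varepsilon$ in every tube of our class, however small $|\varepsilon|$ is.

### C. Current reversal

To compare with high temperature we need the weak-force response. Let $\langle\cdot\rangle$ now denote the volume average over a cell. Let $\chi$ be the periodic function of zero mean such that $\langle(\vec e_x+\nabla\chi)\cdot\nabla\phi\rangle=0$ for all periodic $\phi$.

The stationary density $p$, normalized by $\langle p\rangle=1$, obeys $\langle(fp\,\vec e_x-\nabla p)\cdot\nabla\phi\rangle=0$. A Neumann series in $H^1$ gives $p=1-f\chi+O(f^2)$. Taking $\phi=\chi$ gives $\mu=\langle p\,(1+\partial_x\chi)\rangle$. Hence

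$$\mu(f)=\mu(0)+\mu_1f+O(f^2),\qquad \mu_1=-\langle\chi\,\partial_x\chi\rangle.$$

By Eq. (2), $J=\lambda\mu_1F_0f_0/\eta L+O(f_0^2)$ at fixed $F_0$. The shape alone thus sets the direction at high temperature, provided $\mu_1\ne0$. Comparison with Eq. (24) proves that **the current reverses with temperature whenever $\varepsilon\mu_1<0$.**

We next find the sign of $\mu_1$ for the profile (23) when $a$ and $b$ are multiplied by a small factor $s$. After rescaling the transverse coordinates, $\chi$ minimizes $\langle(1+\partial_x\chi)^2+s^{-2}|\nabla_\perp\chi|^2\rangle$ on a fixed cell. The minimum is at most $1$.

As $s\to0$, every weak $H^1$ limit point $\chi_0$ therefore depends on $x$ only. Testing with functions of $x$ shows that $h(1+\chi_0')$ is constant, which determines $\chi_0$. The convergence is strong in $L^2$, so

$$\mu_1\to\frac{\mathcal A(h^{-1},h)}{\big(\bar h\,\overline{h^{-1}}\big)^2},\qquad \mathcal A(u,v)=\overline{v\;\partial_x^{-1}(u-\bar u)}.$$

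Here $\partial_x^{-1}$ is the antiderivative of zero mean. The form $\mathcal A$ is antisymmetric and vanishes on constants.

Between two bottlenecks, the set $\{h>v\}$ is an interval, of length $l_v$ and midpoint $x_v$. For $v<v'$, direct integration gives

$$\mathcal A(\mathbf 1_{h>v'},\mathbf 1_{h>v})=l_{v'}(1-l_v)(x_v-x_{v'}).$$

Decomposing $h$ and $h^{-1}$ into level sets, we obtain

$$\mathcal A(h^{-1},h)=\iint_{v<v'}\big(v^{-2}-v'^{-2}\big)\,l_{v'}(1-l_v)(x_v-x_{v'})\,dv\,dv'.$$

For the profile (23), with $x$ measured as in that equation, equal heights at the two ends of an interval require

$$\cos2\pi x_v+\tfrac12\Delta\cos(\pi l_v)\cos4\pi x_v=0.$$

Its solution is $\cos2\pi x_v=c_{\Delta\cos\pi l_v}$ with $0<x_v<\frac12$, and $c_\Delta$ increases with $\Delta$. For $0<\Delta<2$, longer intervals thus have midpoints further to the right, and the integral is positive. The case $\Delta<0$ is the mirror image. We have proved the following.

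**Theorem 2.** Fix $0<|\Delta|<2$ and a ratio $b/a$ for which $r_b>0$. For all sufficiently small $a/L$, the condition $\Delta\varepsilon<0$ is sufficient for the current (2) to reverse with temperature.

Ref. [1] gives $\Delta=1$, $\varepsilon=-0.05$ as a case in which the Fick–Jacobs current stays positive. By Eq. (24), the exact current for those same parameters is negative at low enough temperature. This does not conflict with the use of the reduced equation at moderate force. Our regime requires at least $\sigma\ll r$, which for that slender tube means $f_0\gg2\times10^4$.

### D. Finite driving period

The large-amplitude laws do not require slow driving. Let $J_\tau$ be the exact current at period $\tau$.

**Theorem 3.** At fixed $T$, $\tau$ and $\varepsilon$, one has $J_\tau=J+\tilde O(f_0^{-3/4})/\tau$ as $F_0\to\infty$. In particular, Eqs. (22) and (24) hold for $J_\tau$.

*Proof.* Work in the time-periodic steady state. By Lemma 1, outside a negligible event, the particle crosses a bottleneck in every scaled time interval of a suitable fixed length. It follows that $R\le r+\tilde O(\sigma)$ throughout any interval of length $\sigma^{-C}$.

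Consider one phase of constant force. Its scaled duration is $t=O(\sigma^{-2})$. The first two and the last cells of the phase contribute $K=\tilde O(\sigma)$, by Skorokhod's formula. Contact occurs only where $g'=\tilde O(\sigma^{1/2})$, so they contribute $D=\tilde O(\sigma^{3/2})$.

Sum Eq. (17) over the other cells. To apply optional stopping, continue the force artificially until the first section after the end of the phase. The boundary terms $\sigma^{3/2}\Psi$ are $\tilde O(\sigma^{3/2})$. Hence, over the phase,

$$\mathbb ED=\sigma^{1/2}\alpha\,\mathbb EQ+\tilde O(\sigma^{3/2}).$$

To evaluate $\mathbb EQ$, compare $R$ with the radial diffusion $R^0$ in a straight cylinder of radius $r$, driven by the same $\beta$. Start $R^0$ from $\min(R,r)$ a physical time $\Lambda\eta L^2/k_BT$ earlier. The radial drift is nonincreasing in $R$. So $R-R^0$ stays nonnegative and can grow only when $R^0=r$, which gives

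$$0\le R-R^0\le\sup(R-r)_+=\tilde O(\sigma).$$

The process $R^0$ does not feel the force, and it relaxes exponentially to the uniform distribution on the cross section. Thus $\mathbb ER^2=nr^2/(n+2)+\tilde O(\sigma)$ at all times.

Equation (4) now gives $\mathbb EQ=n\sigma^2t/2r+\tilde O(\sigma)$, and Eq. (19) gives $\mathbb ED=(1-\mu)t+\tilde O(\sigma^{3/2})$. Adding the two phases proves the first claim. The currents (22) and (24) are of order $f_0^{-1/2}$ and $f_0^{-1/4}$, so the error is absorbed in their remainders. ∎

## IV. Concluding Remarks

We have derived the strong-force current of a rocked periodic tube from the full reflected dynamics. The mobility deficit decays as $f^{-5/4}$ and depends only on the radius and curvature of the bottleneck. The rectified part is fixed by the first nonzero odd derivative there. For a generic tube it gives a current proportional to $T^{3/2}F_0^{-1/2}$, which replaces the saturation of the Fick–Jacobs theory. Under slow driving, the shape controls the direction at high temperature and the waveform controls it at low temperature, so a reversal must occur when they oppose each other.

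The results have limits. The relative error bound $f^{-1/8}$, up to logarithms, decreases slowly and is not claimed to be optimal, and we have made no numerical test. The identification of the sign of $\mu_1$ with that of $\Delta$ is proved only for slender tubes. Necks with corners or zero curvature, and tubes with several equally narrow necks per period, are not covered.
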